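\documentclass{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcounter{hypA}
\newenvironment{hypA}{\refstepcounter{hypA}\begin{itemize}
  \item[{\bf A\arabic{hypA}}]}{\end{itemize}}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\gauss}{\mathcal{N}}
\newcommand{\Xs}{X^\star}
\newcommand{\sfE}{\mathsf{E}}

\begin{document}

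\title{Bayesian variable selection in generalized linear models with logarithmically many passes over the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a mixing guarantee for spike-and-slab posteriors that requires neither a Gaussian likelihood nor concentration on a single model. The sampler is a Metropolis-Hastings chain which takes a gradient step on a large block of coordinates and applies a randomized shrinkage-thresholding operator. Consider logistic, probit or Student regression with a Gaussian design, $p$ covariates, and a regression vector drawn from a prior with expected sparsity $s$ and bounded expected squared norm. With $s\,\mathrm{polylog}(p)$ observations, the chain approximates the posterior in total variation after a number of iterations equal to $s$ up to logarithmic factors. Its total cost is that of a logarithmic number of gradient evaluations. No minimal signal strength is assumed. The result follows from a deterministic entropy contraction theorem, valid for likelihoods that need not be log-concave.
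\end{abstract}

\section{Introduction}
We consider regression problems with $N$ observations and $p$ covariates, of which only about $s$ influence the response. A spike-and-slab prior \cite{mitchell} leads to a posterior distribution with one component for each of the $2^p$ models. This distribution is most useful when the data leave many models plausible, and this is also when it is hardest to compute. Penalized point estimates, in contrast, are routinely obtained from a few passes of the Shrinkage-Thresholding algorithm \cite{beck}. The question addressed here is whether a posterior sample can be obtained at a comparable price.

The classical tool is the reversible jump sampler \cite{green}, usually implemented with moves that change one or two variables. Schreck, Fort, Le Corff and Moulines \cite{schreck} proposed to let the gradient select the moves. Their Shrinkage-Thresholding Metropolis adjusted Langevin algorithm (STMALA) thresholds a noisy gradient step and accepts or rejects the result. They proved geometric ergodicity, with constants whose dependence on $p$ is not quantified, and they tested a block version of the algorithm on logistic and linear regression. They left the large scale regime open.

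Quantitative bounds have since been obtained for the linear model with Gaussian noise. Polynomial mixing of a local sampler is proved in \cite{ywj}, and \cite{zhou} gives a bound free of $p$ for an informed sampler which scans all the variables at each iteration. Both work under conditions that make the posterior concentrate on one model. The approximate sampler of \cite{atchade} can be run with other likelihoods, but its mixing is analysed for the linear model.

A second line of work dispenses with concentration on one model. The sampler of \cite{montanari} applies when $N$ is proportional to $p$. When the regression vector is drawn from the prior, \cite{kumar1} samples the posterior in polynomial time if $N\gtrsim s^3$, and in nearly linear time if $N\gtrsim s^5$, up to logarithmic factors. The running time of the first algorithm is improved in \cite{cltz}, and \cite{kumar2} obtains polynomial time for $N\gtrsim s^{3/2}$. All these results concern a quadratic log-likelihood. For logistic regression with $N\ll p$, we know of no polynomial bound that allows for uncertainty about the model.

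In this paper we prove such a bound, with nearly linear sample size and nearly linear running time, for a wide class of non-Gaussian likelihoods. The sampler is a variant of the block STMALA, which we call the randomized STMALA. One iteration consists of three operations:
\begin{itemize}
\item choose a block of coordinates, which is either a single variable already known to be active or a group of about $p\log(Np)/s$ other variables, and take a gradient step on it;
\item apply to each coordinate a random shrinkage-thresholding operator built from the prior, subject to bounds set by a pilot estimate;
\item accept or reject the result with the Metropolis-Hastings rule.
\end{itemize}
Let $\Lambda=\log(Np)$. For logistic, probit and Student regression with a Gaussian design and $N\geq C(s+\Lambda)\Lambda^{12}$, we show that
\[
O\Big((s+\Lambda)\log\frac{s+\Lambda}{\varepsilon}\Big)\ \text{iterations},\qquad
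O\Big(Np\,\log\frac{s+\Lambda}{\varepsilon}\Big)\ \text{operations}
\]
bring the chain within $\varepsilon$ of the posterior, up to a small error term due to atypical data (Corollary~\ref{cor:logistic}). One evaluation of the full gradient already takes order $Np$ operations. For general smooth likelihoods and independent sub-Gaussian covariates, we show that any estimator which is accurate in supremum norm can be turned into a posterior sampler at this cost (Theorem~\ref{th:glm}).

The obstacle is that the interaction between the $p$ variables is weak only along sparse directions, and that it changes with the current state when the likelihood is not Gaussian. We remove the first difficulty by grouping the variables so that each group contains few active ones. Sparsity then becomes a product constraint, and the posterior becomes a weakly dependent system of at most about $s$ blocks. For the second difficulty, we prove an entropy inequality on arbitrary product spaces under a spectral bound on the second differences of the log-density.

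Several ingredients come from earlier work. An inequality of this type is known on the hypercube \cite{universality}. Our proof for general spaces uses the Bochner method of \cite{bochner}, followed by the concavity argument of \cite{entropic} and the recursion of \cite{clv}. Strong interactions between active variables are handled with the Gaussian decomposition of \cite{bb}; see also \cite{cheneldan}. The use of a pilot estimate in supremum norm is taken from \cite{kumar1}. Proposals that linearize the smooth part of the target appear in \cite{pereyra,mou} for convex penalties and in \cite{zhang} for discrete spaces.

Section~\ref{sec:algo} defines the sampler and Section~\ref{sec:contraction} states the contraction theorem. Regression models are treated in Section~\ref{sec:glm}. Section~\ref{sec:proofs} contains the proofs.

\section{The randomized Shrinkage-Thresholding MALA algorithm}
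\label{sec:algo}
The target distribution on $\Rset^p$ is
\begin{equation}\label{eq:target}
\pi(\rmd x)\propto \exp(-U(x))\prod_{j=1}^p\mu_j(\rmd x_j),\qquad
\mu_j(\rmd t)=(1-q_j)\,\delta_0(\rmd t)+q_jf_j(t)\,\rmd t,
\end{equation}
where $U$ is continuously differentiable, $q_j\in(0,1)$ and $f_j$ is a positive density. We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\KL$ for the relative entropy, and $\|\nu-\pi\|_\tv=\sup_A|\nu(A)-\pi(A)|$.

The algorithm takes as inputs a pilot estimate $\hat x$, a radius $\rho>0$, a partition of $\{1,\dots,p\}$ into $K$ groups, an integer $m\geq1$ and curvatures $h_1,\dots,h_p>0$. Set
\[
S\eqdef\{j:\ |\hat x_j|>\rho\},
\]
and reset $\hat x_j$ to $0$ for $j\notin S$. The \emph{blocks} are the singletons $\{j\}$, $j\in S$, and the nonempty sets obtained by removing $S$ from a group. Let $J$ be their number. For a block $b$, define
\[
\calD_b\eqdef
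\begin{cases}
[\hat x_j-\rho,\hat x_j+\rho] & \text{if } b=\{j\}\subset S,\\
\{x_b\in[-2\rho,2\rho]^{b}:\ x_b \text{ has at most $m$ nonzero entries}\} & \text{otherwise.}
\end{cases}
\]
The chain lives in the product set $\calD\eqdef\prod_b\calD_b$, which contains $\hat x$. Let $\pi_\calD$ be $\pi$ conditioned on $\calD$, and let $\mu_b$ be the restriction of $\prod_{j\in b}\mu_j$ to $\calD_b$.

The shrinkage-thresholding operator of coordinate $j$ is the Markov kernel
\[
\Psi_j(v,\rmd t)\propto\exp\big(-h_j(t-v)^2/2\big)\,\mu_j(\rmd t).
\]
For instance, let $f_j$ be the $\gauss(0,\tau^2)$ density and set $\beta_j=h_j\tau^2/(1+h_j\tau^2)$. The output of $\Psi_j(v,\cdot)$ is nonzero with odds
\[
\frac{q_j}{1-q_j}\,(1+h_j\tau^2)^{-1/2}\exp(\beta_jh_jv^2/2),
\]
in which case it has law $\gauss(\beta_jv,\beta_j/h_j)$. Small inputs are thus set to zero with high probability, and large inputs are shrunk and perturbed. In \cite{schreck}, noise is added first and a fixed threshold is applied afterwards.

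Given $X^n=x$, the algorithm picks a block $b$ uniformly and proposes $z$, with $z_j=x_j$ outside $b$ and
\begin{equation}\label{eq:proposal}
z_b\sim\bigotimes_{j\in b}\Psi_j\big(x_j-h_j^{-1}\partial_jU(x),\cdot\big)\quad\text{conditioned on }\calD_b .
\end{equation}
Define
\[
Q_x(z)\eqdef\sum_{j=1}^p\Big\{\partial_jU(x)(z_j-x_j)+\frac{h_j}{2}(z_j-x_j)^2\Big\}.
\]
The density of \eqref{eq:proposal} with respect to $\mu_b$ is $q_b(x,z)=\exp(-Q_x(z))/C_b(x)$, where $C_b(x)$ is a normalizing constant. The proposal is accepted with probability
\[
1\wedge\frac{\exp(-U(z))\,q_b(z,x)}{\exp(-U(x))\,q_b(x,z)} .
\]
This defines a kernel $P$ which is reversible with respect to $\pi_\calD$. The initial state $X^0$ is obtained by applying \eqref{eq:proposal} at $x=\hat x$ to all the blocks independently. Its law $\nu_0$ has density proportional to $\exp(-Q_{\hat x})$ with respect to $\prod_b\mu_b$.

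As in \cite{kumar1}, we count arithmetic operations, evaluations of scalar functions, one-dimensional integrals and one-dimensional draws at unit cost. For Gaussian slabs, the integrals and draws only involve truncated Gaussian laws.

\begin{lemma}\label{lem:cost}
Given $(\partial_jU(x))_{j\in b}$, one can compute $C_b(x)$ and sample from \eqref{eq:proposal} in $O(m|b|)$ operations.
\end{lemma}
\begin{proof}
See Section~\ref{sec:proof:cost}.
\end{proof}

\section{Entropy contraction of the randomized STMALA}
\label{sec:contraction}
For $x,y$ in a product space and blocks $b\neq c$, let $x^b$ be the point obtained from $x$ by replacing $x_b$ with $y_b$, and let $x^{bc}$ be obtained by replacing both $x_b$ and $x_c$. The \emph{matrix of second differences} of a function $H$ is the symmetric $J\times J$ matrix $\Delta^H(x,y)$ with zero diagonal and entries
\[
\Delta^H_{bc}(x,y)\eqdef H(x^{bc})-H(x^b)-H(x^c)+H(x),\qquad b\neq c .
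\]
Let $\Gamma$ be a symmetric $p\times p$ matrix with $\Gamma_{jj}=h_j$, whose off-diagonal entries vanish outside $S\times S$. Denote its $S\times S$ block by $\Gamma_S$, and set
\[
W(x)\eqdef U(x)-\tfrac12\,x^\top\Gamma x .
\]
We make two assumptions, with parameters $\delta>0$, $L\geq0$ and $\kappa\geq1$.
\begin{hypA}\label{hyp:weak}
For all $x,y\in\calD$,
\begin{enumerate}[(i)]
\item $\|\Delta^W(x,y)\|\leq\delta$;
\item $|W(x^b)-W(x)-\nabla W(x)^\top(x^b-x)|\leq\delta$ for every block $b$.
\end{enumerate}
\end{hypA}
\begin{hypA}\label{hyp:strong}
$(L/\kappa)I\preceq\Gamma_S\preceq LI$, and $f_j$ is log-concave for every $j\in S$.
\end{hypA}
In A\ref{hyp:weak}(i) the bound is on the operator norm, so the entries of $\Delta^W$ may cancel one another. A Dobrushin condition on the absolute row sums would be much more restrictive. By A\ref{hyp:strong}, the variables in $S$ may interact strongly. This is needed in logistic regression, where the Fisher information is not close to a diagonal matrix even when the covariates are independent. The function $U$ need not be convex, and the slabs outside $S$ are arbitrary.

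\begin{theorem}\label{th:main}
There is a universal constant $c>0$ with the following property. Assume A\ref{hyp:weak} and A\ref{hyp:strong} with $\delta\leq c/(\kappa+\log J)$. Then, for every probability measure $\nu$ on $\calD$,
\begin{equation}\label{eq:contraction}
\KL(\nu P\,|\,\pi_\calD)\leq\Big(1-\frac1{5\kappa J}\Big)\KL(\nu\,|\,\pi_\calD).
\end{equation}
Moreover, for all $n\geq0$,
\begin{equation}\label{eq:tv}
\|\nu_0P^n-\pi\|_\tv\leq\pi(\calD^c)+J\sqrt{1+L\rho^2}\,\exp\Big(-\frac n{10\kappa J}\Big).
\end{equation}
\end{theorem}
\begin{proof}
Let $\Pi_b$ be the kernel that resamples block $b$ from its conditional law under $\pi_\calD$. By the chain rule, it decreases $\KL(\nu|\pi_\calD)$ by the conditional relative entropy $\calH_b(\nu|\pi_\calD)$ defined in \eqref{eq:Hb}. Lemma~\ref{lem:minor} shows that the Metropolis-Hastings move on $b$ is a mixture of $\Pi_b$, with weight $e^{-2\delta}\geq4/5$, and of another $\pi_\calD$-invariant kernel. The relative entropy is convex and is not increased by an invariant kernel, so
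\[
\KL(\nu P|\pi_\calD)\leq\KL(\nu|\pi_\calD)-\frac4{5J}\sum_b\calH_b(\nu|\pi_\calD).
\]
By Proposition~\ref{prop:factor}, the sum is at least $\KL(\nu|\pi_\calD)/(4\kappa)$. This gives \eqref{eq:contraction}. The bound \eqref{eq:tv} follows from Lemma~\ref{lem:init}, Pinsker's inequality and $\|\pi_\calD-\pi\|_\tv=\pi(\calD^c)$.
\end{proof}

\section{Applications to regression}
\label{sec:glm}

\subsection{Generalized linear models}
Let $G$ be an $N\times p$ design matrix with rows $G_1,\dots,G_N$, where $p\geq3$. Given $G$ and the regression vector $\Xs$, the observations $Y_i$ are independent, with density $y\mapsto\exp(-\ell(y,G_i\Xs))$ with respect to a measure $\lambda$. The posterior is \eqref{eq:target} with
\[
U(x)=\sum_{i=1}^N\ell(Y_i,G_ix).
\]
\begin{hypA}\label{hyp:design}
The entries of $G$ are i.i.d., centered and sub-Gaussian, with unit variance.
\end{hypA}
\begin{hypA}\label{hyp:lik}
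The derivatives of $\ell(y,t)$ in $t$ of orders $2$, $3$ and $4$ exist and are bounded uniformly in $(y,t)$. The Fisher information $\mathcal I(t)\eqdef\int\partial_t^2\ell(y,t)\,e^{-\ell(y,t)}\lambda(\rmd y)$ is positive and Lipschitz.
\end{hypA}
\begin{hypA}\label{hyp:prior}
For all $j$, $q_j=s/p$ with $1\leq s<p$, and $f_j$ is log-concave. The vector $\Xs$ is drawn from the prior, independently of $G$.
\end{hypA}
Set $\Lambda\eqdef\log(Np)$. Given an estimator $\hat x$, computed from $(G,Y)$, and a number $R\geq1$, we run the algorithm with
\begin{equation}\label{eq:tuning}
\rho=R/\sqrt N,\qquad K=\lceil s/\Lambda\rceil,\qquad m=\lceil12\Lambda\rceil,\qquad h_j=\partial_j^2U(\hat x).
\end{equation}
The sizes of the groups differ by at most one, and $h_j$ is computed after $\hat x$ has been reset to $0$ outside $S$. If $|S|>mK$ or if some $h_j\leq0$, the algorithm stops and returns $0$.

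\begin{theorem}\label{th:glm}
Assume A\ref{hyp:design}--A\ref{hyp:prior} and let $B>0$. There is a constant $C$, depending only on $B$, on $\ell$ and on the sub-Gaussian norm of $G_{11}$, such that the following holds. Let $\varepsilon\in(0,1/2)$ and $\varepsilon_0\eqdef\PP(\|\hat x-\Xs\|_\infty>R/\sqrt N)$. If
\begin{equation}\label{eq:samplesize}
N\geq C\,(s+\Lambda)\,R^6\Lambda^6,
\end{equation}
then the state $X^n$ after $n=\lceil CJ\log(JR/\varepsilon)\rceil$ iterations satisfies
\[
\PE\,\big\|\PP(X^n\in\cdot\,|\,G,Y)-\pi\big\|_\tv\leq\varepsilon+2\varepsilon_0+\PP(\|\Xs\|>B)+C/p .
\]
Whenever the chain is run, $J\leq39(s+\Lambda)$. Apart from the computation of $\hat x$, the expected number of operations is $O\big(Np\log((s+\Lambda)R/\varepsilon)\big)$. If $\inf\mathcal I>0$, one may take $B=\infty$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof:glm}.
\end{proof}

Averaging over the prior is the setting of \cite{kumar1,kumar2}. The proof uses it only to control the number of nonzero entries of $\Xs$ in each group and to bound $\pi(\calD^c)$. For a fixed $\Xs$ with $\|\Xs\|\leq B$ and at most $m$ nonzero entries per group, the same proof shows that the chain is within $\varepsilon$ of $\pi_\calD$ with probability at least $1-\varepsilon_0-C/p$.

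\subsection{Logistic, probit and Student regression}
For a Gaussian design, a suitable pilot estimate is obtained by thresholding and rescaling one matrix-vector product. We need the response to depend monotonically on the linear predictor, in the following sense.
\begin{hypA}\label{hyp:mono}
There is a bounded function $T$ such that $g(t)\eqdef\int T(y)e^{-\ell(y,t)}\lambda(\rmd y)$ is twice differentiable, with $g'>0$ and with $g'$ and $g''$ bounded.
\end{hypA}
Assumptions A\ref{hyp:lik} and A\ref{hyp:mono} hold in the following models.
\begin{itemize}
\item \emph{Logistic regression.} Here $y\in\{0,1\}$ and $\ell(y,t)=\log(1+e^t)-yt$. With $T(y)=y$, $g$ is the logistic function and $\mathcal I=g'$.
\item \emph{Probit regression.} Here $y\in\{-1,1\}$, $\ell(y,t)=-\log\Phi(yt)$ and $T(y)=y$. The derivatives of $\log\Phi(t)+t^2/2$ are the cumulants of $\gauss(t,1)$ conditioned to be positive. This law is log-concave with variance at most $1$, so its cumulants of orders $2$, $3$ and $4$ are bounded. The information is $(\Phi')^2/(\Phi(1-\Phi))$.
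\item \emph{Linear regression with Student or Gaussian noise of unit scale.} The information is a positive constant, and one may take $T=\tanh$. The Student likelihood is not log-concave.
\end{itemize}

\begin{corollary}\label{cor:logistic}
Assume A\ref{hyp:lik}--A\ref{hyp:mono}, that the entries of $G$ are i.i.d. $\gauss(0,1)$, and that the slabs are $\gauss(0,\tau^2)$ with $4s\tau^2\leq B^2$. There are constants $C,C'$, depending only on $B$, $\ell$ and $T$, such that the following holds for $\varepsilon\in(0,1/2)$. If $N\geq C(s+\Lambda)\Lambda^{12}$, the randomized STMALA with the pilot \eqref{eq:pilot} and $R=C'\Lambda$ satisfies
\[
\PE\,\big\|\PP(X^n\in\cdot\,|\,G,Y)-\pi\big\|_\tv\leq\varepsilon+3e^{-B^2/(8\tau^2)}+C/p
\]
after $n\leq C(s+\Lambda)\log((s+\Lambda)/\varepsilon)$ iterations. The expected number of operations, including the pilot, is $O\big(Np\log((s+\Lambda)/\varepsilon)\big)$.
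\end{corollary}
\begin{proof}
See Section~\ref{sec:proof:pilot}.
\end{proof}

The exponential term is at most $3e^{-s/2}$. There is no lower bound on $\tau$. In particular, $\tau$ may be of order $\sqrt{\log(p)/N}$, so that the nonzero coefficients lie around the detection threshold. By Hoeffding's inequality, $O(\varepsilon^{-2}\log p)$ independent runs estimate all $p$ posterior activation probabilities simultaneously, with an error at most $\varepsilon$ plus the total variation error of one run.

\section{Conclusions}
A gradient step followed by shrinkage-thresholding gives a trans-dimensional sampler whose cost, in sparse generalized linear models, is a logarithmic number of passes over the data. This holds with a sample size nearly linear in the sparsity, and without concentration of the posterior on one model.

The result has limits. It concerns the randomized STMALA, restricted to a set built from a pilot estimate, and we make no claim on the mixing time of the original algorithm of \cite{schreck}. The applications assume independent covariates, although Theorem~\ref{th:main} is deterministic and can be checked for other designs. The power of $\Lambda$ in the sample size has not been optimized and is too large to be informative in small problems. Removing the pilot, and treating designs as strongly correlated as those of spectroscopy, are natural next questions.

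\section{Proofs}
\label{sec:proofs}
For probability measures $\nu,\varpi$ on a product space, let $x_{-b}$ denote the coordinates outside block $b$, and define
\begin{equation}\label{eq:Hb}
\calH_b(\nu|\varpi)\eqdef\int\KL\big(\nu(\cdot|x_{-b})\,\big|\,\varpi(\cdot|x_{-b})\big)\,\nu(\rmd x).
\end{equation}
Relative entropies are assumed to be finite, since otherwise there is nothing to prove. We use the variational formula $\KL(\nu|\varpi)=\sup_\varphi\{\nu(\varphi)-\log\varpi(e^\varphi)\}$, where $\varphi$ ranges over bounded functions, and two standard facts \cite{bgl}.
\begin{enumerate}[(F1)]
\item If $\varpi\propto e^{-V}$ on $\Rset^d$ with $\nabla^2V\succeq\beta I$ and $\beta>0$, then $\KL(\nu|\varpi)\leq(2\beta)^{-1}\int\|\nabla\log(\rmd\nu/\rmd\varpi)\|^2\rmd\nu$.
\item A density on an interval which is the product of $e^{-Lt^2/2}$ and of a log-concave function has variance at most $1/L$.
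\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:cost}}
\label{sec:proof:cost}
This is the usual recursion for conditional Bernoulli sampling \cite{cdl}. The case $b\subset S$ is one-dimensional. Otherwise, for $j\in b$, let $a_j$ and $a_j'$ be the masses of $\{0\}$ and of $[-2\rho,2\rho]\setminus\{0\}$ under the measure
\[
\exp\big(-\partial_jU(x)(t-x_j)-h_j(t-x_j)^2/2\big)\,\mu_j(\rmd t).
\]
Then $C_b(x)$ is the sum of the coefficients of degree at most $m$ of the polynomial $\prod_{j\in b}(a_j+a_j'u)$. The successive partial products, truncated at degree $m$, are computed in $O(m|b|)$ operations. Their coefficients give the conditional probability that a coordinate is nonzero given the status of the later coordinates, so the support is drawn in one backward pass. Given the support, the nonzero entries are independent.

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proof:main}
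Let $\Omega=\prod_{b=1}^J\Omega_b$ be a product of standard Borel spaces. We call a probability measure $\varpi$ on $\Omega$ \emph{$\delta$-weak} if
\[
\varpi(\rmd x)\propto e^{H(x)}\prod_b\lambda_b(\rmd x_b),
\]
where the $\lambda_b$ are finite measures, $H$ is bounded, and $\|\Delta^H(x,y)\|\leq\delta$ for all $x,y\in\Omega$. This class is stable under two operations. Multiplying by a product of bounded positive functions of single blocks only changes the $\lambda_b$. Conditioning on some blocks replaces $\Delta^H$ with a principal submatrix.

We first prove a variance inequality. Write $\Var_b$ for the conditional variance given $x_{-b}$.

\begin{lemma}\label{lem:poincare}
There is a universal constant $C_0\geq1$ such that, if $\varpi$ is $\delta$-weak and $\delta\leq1/(3C_0)$, then for all $\varphi\in L^2(\varpi)$,
\[
\alpha\,\Var_\varpi(\varphi)\leq\sum_b\varpi(\Var_b\varphi),\qquad\alpha\eqdef1-C_0\delta .
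\]
\end{lemma}
\begin{proof}
Let $\Pi_b$ be the conditional expectation given $x_{-b}$. Set $\mathcal L=\sum_b(I-\Pi_b)$ and
\[
\mathcal E\eqdef\langle\varphi,\mathcal L\varphi\rangle=\sum_b\|(I-\Pi_b)\varphi\|_{L^2}^2=\sum_b\varpi(\Var_b\varphi).
\]
Draw $x\sim\varpi$ and then, independently over $b$, draw $y_b\sim\varpi(\cdot|x_{-b})$. Let $D_b=\varphi(x^b)-\varphi(x)$. Then $\sum_b\PE[D_b^2]=2\mathcal E$. Since $\PE[D_b|x]=-(I-\Pi_b)\varphi(x)$ and the $D_b$ are independent given $x$,
\begin{equation}\label{eq:L2}
\|\mathcal L\varphi\|_{L^2}^2=\mathcal E+\sum_{b\neq c}\PE[D_bD_c].
\end{equation}

\paragraph{A symmetrizing weight.}
Write $\Delta_{bc}=\Delta^H_{bc}(x,y)$, and let $\sfE_b$ denote integration over $y_b$ with all the other variables fixed. For $b\neq c$, set
\[
w_{bc}\eqdef\frac{e^{\Delta_{bc}}\;\sfE_b\sfE_c\,e^{\Delta_{bc}}}{\sfE_b\,e^{\Delta_{bc}}\;\sfE_c\,e^{\Delta_{bc}}}.
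\]
We claim that
\begin{equation}\label{eq:positive}
\PE[w_{bc}D_bD_c]\geq0 .
\end{equation}
Fix the coordinates of $x$ outside $b$ and $c$. Write $(u,v)=(x_b,x_c)$ and $(u',v')=(y_b,y_c)$, and let $F(u,v)=e^{H(x)}$. Set
\[
F_1(u)=\int F(u,\cdot)\,\rmd\lambda_c,\qquad F_2(v)=\int F(\cdot,v)\,\rmd\lambda_b,\qquad Z=\int F_1\,\rmd\lambda_b .
\]
The joint density of $(u,v,u',v')$ is $F(u,v)F(u',v)F(u,v')/(ZF_1(u)F_2(v))$. Moreover,
\[
\sfE_b\,e^{\Delta_{bc}}=\frac{F(u,v)F_2(v')}{F(u,v')F_2(v)},\qquad
\sfE_c\,e^{\Delta_{bc}}=\frac{F(u,v)F_1(u')}{F(u',v)F_1(u)},\qquad
\sfE_b\sfE_c\,e^{\Delta_{bc}}=\frac{F(u,v)Z}{F_1(u)F_2(v)} .
\]
Hence $w_{bc}=ZF(u',v')/(F_1(u')F_2(v'))$, and the joint density multiplied by $w_{bc}$ equals
\[
\frac{F(u,v)F(u',v)F(u,v')F(u',v')}{F_1(u)F_1(u')F_2(v)F_2(v')} .
\]
This expression is invariant under the swaps $u\leftrightarrow u'$ and $v\leftrightarrow v'$. The average of $D_bD_c$ over the group generated by these swaps is
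\[
\tfrac14\big(\varphi(x^{bc})-\varphi(x^b)-\varphi(x^c)+\varphi(x)\big)^2 ,
\]
which proves \eqref{eq:positive}.

\paragraph{Removing the weight.}
We have $|\Delta_{bc}|\leq\delta\leq1$. A Taylor expansion and Jensen's inequality give, for a universal constant $C$,
\[
\big|w_{bc}-1-(I-\sfE_b)(I-\sfE_c)\Delta_{bc}\big|\leq C\,N_{bc},\qquad
N_{bc}\eqdef(I+\sfE_b)(I+\sfE_c)\Delta_{bc}^2 .
\]
Let $\bar D_b=D_b-\sfE_bD_b$. The operators $I-\sfE_b$ are orthogonal projections, so
\[
\Big|\sum_{b\neq c}\PE\big[D_bD_c\,(I-\sfE_b)(I-\sfE_c)\Delta_{bc}\big]\Big|
=\Big|\PE\sum_{b\neq c}\Delta_{bc}\bar D_b\bar D_c\Big|
\leq\delta\sum_b\PE[\bar D_b^2]\leq2\delta\,\mathcal E .
\]
Every row of $\Delta^H(x,y)$ has squared norm at most $\delta^2$. Hence $\sum_{c\neq b}\PE[N_{bc}\,|\,x,y_b]\leq4\delta^2$. Since $N_{bc}=N_{cb}$,
\[
\sum_{b\neq c}\PE\big[N_{bc}|D_bD_c|\big]\leq\sum_b\sum_{c\neq b}\PE[N_{bc}D_b^2]\leq8\delta^2\mathcal E .
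\]
Together with \eqref{eq:L2} and \eqref{eq:positive}, these bounds give $\|\mathcal L\varphi\|_{L^2}^2\geq(1-C_0\delta)\langle\varphi,\mathcal L\varphi\rangle$ with $C_0=2+8C$. The spectrum of the bounded nonnegative operator $\mathcal L$ is therefore contained in $\{0\}\cup[\alpha,\infty)$. Its kernel consists of the constants, because $\varpi$ is equivalent to a product measure. The lemma follows.
\end{proof}

Since Lemma~\ref{lem:poincare} holds for every choice of the measures $\lambda_b$, it can be upgraded to an entropy inequality.

\begin{proposition}\label{prop:entropy}
If $\varpi$ is $\delta$-weak and $\delta\leq1/(3C_0)$, then for every $\nu$,
\[
\KL(\nu|\varpi)\leq e^{3C_0\delta(1+\log J)}\sum_b\calH_b(\nu|\varpi).
\]
\end{proposition}
\begin{proof}
Let $\varphi_b$ be bounded functions of $x_b$ with $\varpi(e^{\varphi_b})=1$. For $t\in[0,1]$, set
\[
z_{b,t}=1+t(e^{\varphi_b}-1),\qquad\Xi(t)=\log\varpi\Big(\prod_bz_{b,t}^\alpha\Big).
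\]
Then $\Xi(0)=\Xi'(0)=0$. The probability measure $\varpi_t\propto\prod_bz_{b,t}^\alpha\cdot\varpi$ is $\delta$-weak. With $\psi_b=(e^{\varphi_b}-1)/z_{b,t}$, Lemma~\ref{lem:poincare} gives
\[
\Xi''(t)=\alpha^2\,\Var_{\varpi_t}\Big(\sum_b\psi_b\Big)-\alpha\sum_b\varpi_t(\psi_b^2)\leq0 .
\]
Hence $\Xi(1)\leq0$, and the variational formula gives $\alpha\sum_b\nu(\varphi_b)\leq\KL(\nu|\varpi)$. Taking the supremum over the $\varphi_b$, we find that the marginals $\nu_b$ and $\varpi_b$ satisfy
\begin{equation}\label{eq:subadd}
\alpha\sum_b\KL(\nu_b|\varpi_b)\leq\KL(\nu|\varpi).
\end{equation}

For $1\leq r\leq J$, let $d_r$ be the average, over all sets $A$ of $r$ blocks, of
\[
\int\KL\big(\nu(\cdot|x_{-A})\,\big|\,\varpi(\cdot|x_{-A})\big)\,\nu(\rmd x).
\]
Thus $d_J=\KL(\nu|\varpi)$ and $d_1=J^{-1}\sum_b\calH_b(\nu|\varpi)$. Apply \eqref{eq:subadd} to the conditional laws given $x_{-A}$, and use the chain rule with respect to a uniformly chosen block of $A$. This gives $d_r-d_{r-1}\leq d_r/(\alpha r)$ for $r\geq2$. Write $1/\alpha=1+\gamma$, so that $\gamma\leq3C_0\delta/2\leq1/2$. Then
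\[
d_1\geq d_J\prod_{r=2}^J\Big(1-\frac{1+\gamma}r\Big)=\frac{d_J}J\prod_{r=1}^{J-1}\Big(1-\frac\gamma r\Big)\geq\frac{d_J}J\,e^{-2\gamma(1+\log J)} .\qedhere
\]
\end{proof}

The measure $\pi_\calD$ need not be $\delta$-weak, because of $\Gamma_S$. The next step conditions on a Gaussian variable that cancels this interaction. In the rest of this subsection, the assumptions of Theorem~\ref{th:main} are in force and $c$ is small enough.

\begin{proposition}\label{prop:factor}
For every $\nu$, $\KL(\nu|\pi_\calD)\leq4\kappa\sum_b\calH_b(\nu|\pi_\calD)$.
\end{proposition}
\begin{proof}
If $S$ is empty, $\pi_\calD$ is $\delta$-weak and Proposition~\ref{prop:entropy} applies. Assume that $S\neq\emptyset$. For $u\in\Rset^S$, define on $\calD$
\[
\varpi_u(\rmd x)\propto\exp\Big(-W(x)+u^\top x_S-\frac L2\|x_S\|^2-\frac12\sum_{j\notin S}h_jx_j^2\Big)\prod_b\mu_b(\rmd x_b).
\]
By A\ref{hyp:weak}(i), $\varpi_u$ is $\delta$-weak.

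\paragraph{Covariance of $x_S$.}
Let $j\in S$. The interval $\calD_{\{j\}}$ does not contain $0$, so the prior has a log-concave density on it. By A\ref{hyp:weak}(ii), $W$ is within $\delta$ of an affine function of $x_j$ when the other coordinates are fixed. The conditional density of $x_j$ under $\varpi_u$ is therefore at most $e^{2\delta}$ times a density of the form (F2), and its variance is at most $e^{2\delta}/L$. Lemma~\ref{lem:poincare}, applied to linear functions of $x_S$, gives
\begin{equation}\label{eq:cov}
\mathrm{Cov}_{\varpi_u}(x_S)\preceq\sigma^2I\quad\text{for all }u,\qquad\sigma^2\eqdef\frac{e^{2\delta}}{\alpha L}.
\end{equation}
These covariance matrices are the Hessians of the log-Laplace transform of $x_S$ under any fixed $\varpi_u$. Hence $\log\varpi_u(e^{v^\top x_S})\leq v^\top\varpi_u(x_S)+\sigma^2\|v\|^2/2$ for all $v$. By the variational formula, every probability measure $\nu'$ satisfies
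\begin{equation}\label{eq:mean}
\|\nu'(x_S)-\varpi_u(x_S)\|^2\leq2\sigma^2\,\KL(\nu'|\varpi_u).
\end{equation}

\paragraph{Gaussian decomposition.}
Let $A=(LI-\Gamma_S)^{1/2}$ and $\zeta=Ax_S+\xi$, where $\xi$ is an independent standard Gaussian vector. Let $\bar\pi$ and $\bar\nu$ be the laws of $\zeta$ when $x\sim\pi_\calD$ and when $x\sim\nu$. In the first case, the conditional law of $x$ given $\zeta$ is $\varpi_{A\zeta}$. In the second case we denote it by $\nu^\zeta$. The chain rule gives
\begin{equation}\label{eq:chain}
\KL(\nu|\pi_\calD)=\KL(\bar\nu|\bar\pi)+\mathcal K,\qquad\mathcal K\eqdef\int\KL(\nu^\zeta|\varpi_{A\zeta})\,\bar\nu(\rmd\zeta).
\end{equation}
Differentiating the two Gaussian mixtures, we obtain
\[
-\nabla^2\log\bar\pi(\zeta)=I-A\,\mathrm{Cov}_{\varpi_{A\zeta}}(x_S)\,A,\qquad
\nabla\log\frac{\rmd\bar\nu}{\rmd\bar\pi}(\zeta)=A\big(\nu^\zeta(x_S)-\varpi_{A\zeta}(x_S)\big).
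\]
By A\ref{hyp:strong}, $\|A\|^2\leq L(1-1/\kappa)$. Since $\delta\leq c/\kappa$, it follows that $\beta\eqdef1-\sigma^2\|A\|^2\geq1/(2\kappa)$. By \eqref{eq:cov}, $-\nabla^2\log\bar\pi\succeq\beta I$. Fact (F1) and \eqref{eq:mean} then give $\KL(\bar\nu|\bar\pi)\leq\beta^{-1}(1-\beta)\mathcal K$. By \eqref{eq:chain},
\[
\KL(\nu|\pi_\calD)\leq\mathcal K/\beta\leq2\kappa\,\mathcal K .
\]

\paragraph{Conclusion.}
Since $\delta\leq c/(1+\log J)$, Proposition~\ref{prop:entropy} gives
\[
\mathcal K\leq2\sum_b\int\calH_b(\nu^\zeta|\varpi_{A\zeta})\,\bar\nu(\rmd\zeta).
\]
Each integral is at most $\calH_b(\nu|\pi_\calD)$. Indeed, apply the chain rule \eqref{eq:chain} to the conditional laws given $x_{-b}$, and drop the nonnegative term that corresponds to the law of $\zeta$.
\end{proof}

\begin{lemma}\label{lem:minor}
The Metropolis-Hastings kernel of block $b$ can be written $e^{-2\delta}\Pi_b+(1-e^{-2\delta})P_b'$, where $P_b'$ is a $\pi_\calD$-invariant Markov kernel.
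\end{lemma}
\begin{proof}
Fix $x_{-b}$, and let $\pi_b$ be the conditional density of block $b$ with respect to $\mu_b$. The restriction of $\Gamma$ to $b\times b$ is diagonal. Hence A\ref{hyp:weak}(ii) states that $|U(z)-U(x)-Q_x(z)|\leq\delta$ whenever $x,z\in\calD$ agree outside $b$. After normalization, $q_b(x,z)\geq e^{-2\delta}\pi_b(z)$ for all such pairs. The density of accepted moves is then
\[
q_b(x,z)\wedge\frac{\pi_b(z)\,q_b(z,x)}{\pi_b(x)}\geq e^{-2\delta}\pi_b(z).
\]
The kernel thus dominates $e^{-2\delta}\Pi_b$. Both kernels are invariant, so their normalized difference is invariant too.
\end{proof}

\begin{lemma}\label{lem:init}
$\KL(\nu_0|\pi_\calD)\leq J^2(1+L\rho^2)$.
\end{lemma}
\begin{proof}
Let $y\in\calD$, and move from $\hat x$ to $y$ one block at a time. The difference between $W(y)-W(\hat x)$ and $\sum_b\{W(\hat x^b)-W(\hat x)\}$ is a sum of $J(J-1)/2$ second differences, each at most $\delta$ in absolute value. With A\ref{hyp:weak}(ii), this gives
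\[
|W(y)-W(\hat x)-\nabla W(\hat x)^\top(y-\hat x)|\leq\delta J^2 .
\]
The off-diagonal part of $\Gamma$ is supported on $S\times S$ and has norm at most $L$. Therefore $|U(y)-U(\hat x)-Q_{\hat x}(y)|\leq\delta J^2+LJ\rho^2/2$. The logarithm of $\rmd\nu_0/\rmd\pi_\calD$ is bounded by twice this quantity, and $2\delta\leq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:glm}}
\label{sec:proof:glm}
In this subsection, $C$ and $C_1$ denote constants that depend only on the quantities listed in the theorem; the value of $C$ may change from line to line. Set
\[
k\eqdef3mK\leq39(s+\Lambda),\qquad\vartheta\eqdef\rho\sqrt k=R\sqrt{k/N}.
\]
By \eqref{eq:samplesize}, the quantity $\Lambda^3R^2\vartheta$ can be made smaller than any given constant. For a symmetric matrix $M$, let $\|M\|_{(k)}$ be the supremum of $|v^\top Mv|$ over unit vectors $v$ with at most $k$ nonzero entries.

\paragraph{The good event.}
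The number of nonzero entries of $\Xs$ in a group is binomial, with mean at most $\Lambda+1\leq m/(2e)$. It exceeds $m$ with probability at most $2^{-m}$. Hence, with probability at least $1-\varepsilon_0-1/p$, every group contains at most $m$ nonzero entries of $\Xs$ and $\|\hat x-\Xs\|_\infty\leq\rho$ before the reset. On this event, $\Xs\in\calD$ and $S$ is contained in the support of $\Xs$. In particular $|S|\leq mK$ and $J\leq k$. For all $x,y\in\calD$, the vector $y-x$ then has at most $k$ nonzero entries, each bounded by $4\rho$, so that $\|y-x\|\leq4\vartheta$.

Let $\Gamma^\star\eqdef\PE[\mathcal I(G_1\Xs)G_1^\top G_1\,|\,\Xs]$. Given $\Xs$, the following bounds hold with probability at least $1-C/p$:
\begin{align}
&\max_{i,j}|G_{ij}|\leq C\sqrt\Lambda,\qquad\|G^\top G\|_{(k)}\leq CN,\label{eq:E1}\\
&\Big\|\sum_{i\in I}G_i^\top G_i\Big\|_{(k)}\leq C_1(|I|+k)\Lambda\quad\text{for all }I\subset\{1,\dots,N\},\label{eq:E2}\\
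&\|\nabla^2U(\Xs)-N\Gamma^\star\|_{(k)}\leq C\sqrt{Nk\Lambda}.\label{eq:E3}
\end{align}
The first bound in \eqref{eq:E1} is a union bound. Next, an $a\times a'$ submatrix of $G$ has norm at most $C(\sqrt a+\sqrt{a'}+t)$ with probability at least $1-2e^{-t^2}$ \cite[Theorem~4.4.5]{vershynin}. A union bound over the at most $p^k$ sets of columns gives the second bound in \eqref{eq:E1}, because $k\Lambda\leq N$. A further union bound over the at most $N^{|I|}$ sets of rows of each size gives \eqref{eq:E2}. Finally, for a fixed unit vector $v$, the variables $\partial_t^2\ell(Y_i,G_i\Xs)(G_iv)^2$ are independent and sub-exponential, with mean $v^\top\Gamma^\star v$. Bernstein's inequality \cite[Theorem~2.8.1]{vershynin} and a union bound over $1/4$-nets of the sparse unit spheres, with at most $(9p)^k$ points in total, give \eqref{eq:E3}.

We work on the intersection of these events with $\{\|\Xs\|\leq B\}$. The argument is now deterministic, so the dependence of $S$ on the data plays no role.

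\paragraph{The Hessian on $\calD$.}
Let $x\in\calD$ and let $v$ be a unit vector with at most $k$ nonzero entries. By \eqref{eq:E2},
\[
\sum_i\big((G_iv)^2-C_1\Lambda\big)_+=\max_I\Big\{\sum_{i\in I}(G_iv)^2-C_1\Lambda|I|\Big\}\leq C_1k\Lambda .
\]
The function $\partial_t^2\ell$ is bounded and Lipschitz in $t$. Therefore, by \eqref{eq:E1} and the Cauchy-Schwarz inequality,
\begin{align*}
\big|v^\top(\nabla^2U(x)-\nabla^2U(\Xs))v\big|
&\leq C\sum_i\big(1\wedge|G_i(x-\Xs)|\big)(G_iv)^2\\
&\leq C\Lambda\sum_i|G_i(x-\Xs)|+Ck\Lambda\leq C\Lambda N\vartheta .
\end{align*}

Let $x^\circ$ be equal to $\Xs$ on $S$ and to $0$ elsewhere, so that $\|\Xs-x^\circ\|\leq2\vartheta$. Let $\bar G$ be a fresh copy of $G_1$ and set $\Gamma^\circ\eqdef\bar\PE[\mathcal I(\bar Gx^\circ)\bar G^\top\bar G]$, where $\bar\PE$ integrates over $\bar G$ only. This matrix has three properties.
\begin{itemize}
\item Since $\mathcal I$ is Lipschitz and $\bar G$ is sub-Gaussian, $\|\Gamma^\circ-\Gamma^\star\|\leq C\vartheta$.
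\item Its off-diagonal entries vanish outside $S\times S$, because the entries of $\bar G$ are independent and centered.
\item It satisfies $C^{-1}I\preceq\Gamma^\circ\preceq CI$. The upper bound holds because $\mathcal I$ is bounded. For the lower bound, the Cauchy-Schwarz and Chebyshev inequalities give $\bar\PE[(\bar Gv)^2\mathbf 1\{|\bar Gx^\circ|>t\}]\leq CB/t$ for every unit vector $v$. With $t=2CB$, we get $v^\top\Gamma^\circ v\geq\frac12\inf_{[-t,t]}\mathcal I$.
\end{itemize}
The last item is the only place where $B$ is used, and it holds without $B$ if $\inf\mathcal I>0$. With \eqref{eq:E3}, we conclude that $\|\nabla^2U(x)-N\Gamma^\circ\|_{(k)}\leq C\Lambda N\vartheta$ for all $x\in\calD$.

Define $\Gamma$ by keeping the diagonal and the $S\times S$ block of $\nabla^2U(\hat x)$, and setting the other entries to zero. The matrix $\Gamma-N\Gamma^\circ$ is block diagonal, and its blocks are principal submatrices of $\nabla^2U(\hat x)-N\Gamma^\circ$ of size at most $k$. Hence $\|\Gamma-N\Gamma^\circ\|\leq C\Lambda N\vartheta$. It follows that $h_j>0$ for all $j$, that A\ref{hyp:strong} holds with $L\leq CN$ and $\kappa\leq C$, and that
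\begin{equation}\label{eq:hessian}
\sup_{x\in\calD}\|\nabla^2U(x)-\Gamma\|_{(k)}\leq C\Lambda N\vartheta .
\end{equation}

\paragraph{Verification of A\ref{hyp:weak}.}
Fix $x,y\in\calD$ and set $d_b=x^b-x$. These vectors have disjoint supports, each of size at most $2m$ and of total size at most $k$. They satisfy $\|d_b\|^2\leq32m\rho^2$. Let $M$ be the $N\times J$ matrix with entries $M_{ib}=G_id_b$, and let $\chi_b=\max_i|M_{ib}|$. By \eqref{eq:E1} and the inequality $\|d_b\|_1^2\leq2m\|d_b\|^2$,
\begin{equation}\label{eq:M}
\|M\|^2\leq C\Lambda R^2,\qquad\sum_b\chi_b^2\leq C\Lambda^2\vartheta^2,\qquad\sqrt J\,\max_b\chi_b\leq C\Lambda^{3/2}\vartheta .
\end{equation}
For a function $\phi$ with bounded fourth derivative,
\[
\phi(t+u+v)-\phi(t+u)-\phi(t+v)+\phi(t)=uv\Big\{\phi''(t)+\frac{u+v}2\,\phi'''(t)+O(u^2+v^2)\Big\}.
\]
We apply this to $\ell(Y_i,\cdot)$ at $t=G_ix$ and sum over $i$. Off the diagonal, $\Delta^W(x,y)=T_1+T_2+T_3$, where
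\begin{align*}
(T_1)_{bc}&=d_b^\top(\nabla^2U(x)-\Gamma)d_c,\\
(T_2)_{bc}&=\frac12\sum_i\partial_t^3\ell(Y_i,G_ix)\big(M_{ib}^2M_{ic}+M_{ib}M_{ic}^2\big),\\
|(T_3)_{bc}|&\leq C(\chi_b^2+\chi_c^2)\|M\|^2 .
\end{align*}
We bound the three matrices in turn.

Any linear combination of the $d_b$ has at most $k$ nonzero entries, so \eqref{eq:hessian} gives
\[
\|T_1\|\leq C\Lambda N\vartheta\cdot m\rho^2\leq C\Lambda^2R^2\vartheta .
\]
Let $M^{(2)}$ be the matrix with entries $M_{ib}^2$. Its squared Frobenius norm is at most $\|M\|^2\sum_b\chi_b^2$. The matrix $T_2$ is the symmetric part of $(M^{(2)})^\top DM$, where $D$ is diagonal with bounded entries. By \eqref{eq:M},
\[
\|T_2\|\leq C\|M\|^2\Big(\sum_b\chi_b^2\Big)^{1/2}\leq C\Lambda^2R^2\vartheta .
\]
Bounding the operator norm of $T_3$ by its Frobenius norm,
\[
\|T_3\|\leq C\|M\|^2\sqrt J\,\max_b\chi_b\,\Big(\sum_b\chi_b^2\Big)^{1/2}\leq C\Lambda^{7/2}R^2\vartheta^2\leq C\Lambda^2R^2\vartheta .
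\]
Removing the diagonal of a matrix at most doubles its norm. Thus $\|\Delta^W(x,y)\|\leq C\Lambda^2R^2\vartheta$. By Taylor's formula, the left-hand side of A\ref{hyp:weak}(ii) is at most $|(T_1)_{bb}|/2+C\chi_b\|M\|^2$, which obeys the same bound. Hence A\ref{hyp:weak} holds with $\delta=C\Lambda^2R^2\vartheta$.

\paragraph{Conclusion.}
We have $\kappa+\log J\leq C\Lambda$, so \eqref{eq:samplesize} ensures that $\delta\leq c/(\kappa+\log J)$. Theorem~\ref{th:main} applies with $L\rho^2\leq CR^2$. On the good event, the total variation distance after $n$ iterations is therefore at most $\pi(\calD^c)+\varepsilon$. The complement of the good event has probability at most $\varepsilon_0+\PP(\|\Xs\|>B)+C/p$. The set $\calD$ is a function of the data, and $\pi$ is the conditional law of $\Xs$ given the data, so
\[
\PE[\pi(\calD^c)]=\PP(\Xs\notin\calD)\leq\varepsilon_0+1/p .
\]
This proves the error bound.

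It remains to count operations. The curvatures and $X^0$ are computed in $O(Np)$ operations. The algorithm stores $GX^n$. By Lemma~\ref{lem:cost} and because $m\leq N$, an iteration on block $b$ costs $O(N|b|)$, including the two partial gradients needed for the acceptance ratio. The expected cost of an iteration is thus $O(Np/J)$. The chain is run only if $|S|\leq mK$, in which case $J\leq k$. The stated bound follows.

\subsection{Proof of Corollary~\ref{cor:logistic}}
\label{sec:proof:pilot}
The pilot rests on Stein's identity, as in \cite{brillinger}. Let $\xi\sim\gauss(0,1)$ and, for $a\in[0,B]$, set
\[
\gamma(a)\eqdef\PE[g'(a\xi)],\qquad F(a)\eqdef a\gamma(a)=\PE[\xi g(a\xi)].
\]
By A\ref{hyp:mono}, $\gamma$ is Lipschitz. Both $\gamma$ and $F'(a)=\PE[\xi^2g'(a\xi)]$ are bounded above and away from zero on $[0,B]$. With $t_0=C_2\sqrt{\Lambda/N}$ for a large enough constant $C_2$, define
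\begin{equation}\label{eq:pilot}
v=\frac1N\sum_{i=1}^NT(Y_i)G_i^\top,\qquad
\tilde v_j=v_j\mathbf 1\{|v_j|>t_0\},\qquad
\hat a=F^{-1}\big(\|\tilde v\|\wedge F(B)\big),\qquad
\hat x=\frac{\tilde v}{\gamma(\hat a)} .
\end{equation}
This takes $O(Np)$ operations.

We first bound $\Xs$. We have $\PE\exp(\|\Xs\|^2/(4\tau^2))=(1+(\sqrt2-1)s/p)^p\leq e^{s/2}$. Since $4s\tau^2\leq B^2$, Markov's inequality gives $\PP(\|\Xs\|>B)\leq e^{-B^2/(8\tau^2)}$. Outside this event and a further event of probability $C/p$, the vector $\Xs$ has at most $k\leq39(s+\Lambda)$ nonzero entries and $\|\Xs\|_\infty\leq B\wedge2\tau\sqrt\Lambda$. In that case,
\begin{equation}\label{eq:flat}
k\|\Xs\|_\infty^2\leq39\,(4s\tau^2\Lambda+B^2\Lambda)\leq78B^2\Lambda .
\end{equation}

Fix such a vector $\Xs$ and let $a=\|\Xs\|$. By Stein's identity, $\PE[v\,|\,\Xs]=\gamma(a)\Xs$. The variables $T(Y_i)G_{ij}$ are sub-Gaussian and independent over $i$, so $\|v-\gamma(a)\Xs\|_\infty\leq t_0$ with probability at least $1-C/p$. On this event, $\tilde v$ vanishes outside the support of $\Xs$ and $\|\tilde v-\gamma(a)\Xs\|_\infty\leq2t_0$. Hence $\big|\|\tilde v\|-F(a)\big|\leq2t_0\sqrt k$, and $|\hat a-a|\leq Ct_0\sqrt k$. By \eqref{eq:flat},
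\[
\|\hat x-\Xs\|_\infty\leq Ct_0+C|\hat a-a|\,\|\Xs\|_\infty\leq Ct_0\sqrt\Lambda\leq C'\Lambda/\sqrt N .
\]
Theorem~\ref{th:glm} therefore applies with $R=C'\Lambda$ and $\varepsilon_0\leq e^{-B^2/(8\tau^2)}+C/p$, which gives the corollary.

\end{document}
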